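\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\dv}{\,{\rm d}v_{\hn}}
\numberwithin{equation}{section}

\begin{document}

\title[The L$^p$ Poincar\'e-Hardy inequality]{A short proof of the
L$^p$ Poincar\'e-Hardy inequality\\ on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchio, D'Ambrosio, Ganguly and Grillo showed that, for $p\ge2$ and
$N\ge1+p(p-1)$, the sharp $p$-Poincar\'e inequality on $\hn$ admits a remainder
with the Hardy weight $r^{-p}$, where $r$ is the distance from a pole. We derive
their theorem from one integration by parts and the inequality between
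arithmetic and geometric means. No symmetrization is needed, and the constant
obtained is larger than theirs by the factor $p^2/(4(p-1))$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\hn$ is the $N$-dimensional hyperbolic space of curvature $-1$,
with gradient $\nabla_{\hn}$, Laplacian $\Delta_{\hn}$ and volume element
${\rm d}v_{\hn}$, and $r$ is the geodesic distance from a fixed pole $x_0$.
For $p>1$ and $u\in C_c^\infty(\hn)$ one has the Poincar\'e inequality
\begin{equation}\label{gap}
\int_{\hn}|\nabla_{\hn}u|^p\dv\ge\Lambda_p\int_{\hn}|u|^p\dv,
\qquad \Lambda_p:=\left(\frac{N-1}{p}\right)^p,
\end{equation}
and $\Lambda_p$ cannot be increased, see \cite{NN}. There is nevertheless room
for a remainder. When $p=2$ and $N\ge3$, it was shown in \cite{AK} and
\cite{BGG} that
\begin{equation}\label{L2}
\int_{\hn}|\nabla_{\hn}u|^2\dv-\Lambda_2\int_{\hn}u^2\dv
\ge\frac14\int_{\hn}\frac{u^2}{r^2}\dv,
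\end{equation}
where $1/4$ is optimal. Berchio, D'Ambrosio, Ganguly and Grillo \cite{BDGG}
found several remainders for $p\ne2$. We are concerned with their
Poincar\'e-Hardy inequality \cite[Theorem 2.3]{BDGG}: if $p\ge2$ and
$N\ge1+p(p-1)$, then every $u\in C_c^\infty(\hn)$ satisfies
\begin{equation}\label{old}
\begin{aligned}
\int_{\hn}|\nabla_{\hn}u|^p\dv&-\Lambda_p\int_{\hn}|u|^p\dv\\
&\ge(p-1)\left(\frac{N-1}{p}\right)^{p-2}\left(\frac{p-1}{p}\right)^2
\int_{\hn}\frac{|u|^p}{r^p}\dv .
\end{aligned}
\end{equation}

The proof in \cite{BDGG} first reduces to radial nonincreasing functions by
means of the P\'olya-Szeg\H{o} and Hardy-Littlewood inequalities on $\hn$. It
then substitutes $v=(\sinh r)^{(N-1)/p}u$, applies a refined convexity
inequality for the $p$-th power, and concludes with an auxiliary
one-dimensional Hardy inequality. We know of no other proof for $p>2$.
Supersolutions give related inequalities in which a function of $r$ takes the
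place of $\Lambda_p$, see \cite[Theorem 2.5]{BDGG} and, on Damek-Ricci spaces,
\cite{FP}. Remainders decaying like $r^{-p}$ have recently been obtained in
\cite{DGLL}, for certain pairs $(N,p)$ in the opposite range $N<1+p(p-1)$.

\medskip

In this note we prove \eqref{old}, with a better constant, using none of those
tools. We integrate $|u|^p$ against the divergence of a radial vector field
$\varphi(r)\nabla_{\hn}r$. This is a classical way to obtain Hardy
inequalities, see \cite{M,BFT,DD}. The closest version is the method of Riccati
pairs of Kaj\'ant\'o, Krist\'aly, Peter and Zhao \cite{KKPZ}, who use it to
give short proofs of \eqref{gap} and \eqref{L2}.

Our contribution consists of two choices. First, we replace Young's inequality,
which produces the power $\varphi^{p/(p-1)}$, by the arithmetic-geometric mean
inequality for three numbers. The resulting weight is \emph{quadratic} in
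$\varphi$, so that one can complete the square as for $p=2$. Second, we take
$\varphi$ to be a multiple of $(\coth r)^{p-1}$ minus a multiple of $r^{1-p}$.
The first term accounts for $\Lambda_p$ and the second for the Hardy weight.
The first term is suggested by the substitution in \cite{BDGG}, and the
expression \eqref{first} below also occurs in the last step of that proof. For
$p=2$, the function $-\varphi$ is the logarithmic derivative of the
supersolution used in \cite{BGG}.

\medskip

Section \ref{results} fixes the notation and states the result, and Section
\ref{proofs} contains its proof.

\section{Preliminaries and results}\label{results}

We write
\[
a:=\frac{N-1}{p},\qquad A=A(r):=a\coth r .
\]
Thus $\Lambda_p=a^p$, and the condition $N\ge1+p(p-1)$ means $a\ge p-1$. For
$p\ge2$ it implies $N>p$. Away from the pole we have
\begin{equation}\label{basic}
|\nabla_{\hn}r|=1,\qquad \Delta_{\hn}r=(N-1)\coth r=pA,\qquad
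A\ge a,\qquad A\ge\frac ar .
\end{equation}

\begin{thm}\label{main}
Assume $p\ge2$ and $N\ge1+p(p-1)$. Then every $u\in C_c^\infty(\hn)$ satisfies
\begin{equation}\label{new}
\int_{\hn}|\nabla_{\hn}u|^p\dv-\Lambda_p\int_{\hn}|u|^p\dv
\ge\frac{(p-1)^2}{4}\left(\frac{N-1}{p}\right)^{p-2}
\int_{\hn}\frac{|u|^p}{r^p}\dv .
\end{equation}
In particular, \eqref{old} holds.
\end{thm}

\begin{rem}
The constant in \eqref{new} is the one in \eqref{old} multiplied by
\[
\frac{p^2}{4(p-1)}=1+\frac{(p-2)^2}{4(p-1)} .
\]
The two therefore agree for $p=2$, and \eqref{new} is strictly stronger for
$p>2$. We do not claim that its constant is optimal for $p>2$.
\end{rem}

\begin{rem}
The restriction on $N$ cannot simply be dropped. Rescaling a test function
towards $x_0$ in normal coordinates shows that, for $N>p$, the constant in
front of the Hardy term is at most the Euclidean one, $((N-p)/p)^p$. For $p=3$,
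inequality \eqref{old} thus requires $8(N-1)\le(N-3)^3$. This is equivalent to
$N\ge7$, which is exactly the hypothesis of the theorem.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{proofs}

\begin{lem}\label{square}
Let $2\le p<N$, and let $\varphi\in C^1(0,\infty)$ be positive, with
$\varphi=O(r^{1-p})$ and $\varphi'=O(r^{-p})$ as $r\to0$. Then, for
$u\in C_c^\infty(\hn)$,
\[
\int_{\hn}|\nabla_{\hn}u|^p\dv\ge
\int_{\hn}\Big[\varphi'+A^p-A^{2-p}\big(A^{p-1}-\varphi\big)^2\Big]|u|^p\dv .
\]
\end{lem}

\begin{proof}
Apply the divergence theorem to the $C^1$ field $|u|^p\varphi(r)\nabla_{\hn}r$
outside the ball $B(x_0,\varepsilon)$, and let $\varepsilon\to0$. The boundary
term is $O(\varepsilon^{N-p})$, and all integrands in this proof are
$O(r^{-p})$ near $x_0$, hence integrable. By \eqref{basic} we obtain
\begin{equation}\label{parts}
\begin{aligned}
\int_{\hn}(\varphi'+pA\varphi)|u|^p\dv
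&=-\int_{\hn}\varphi\,\langle\nabla_{\hn}r,\nabla_{\hn}|u|^p\rangle\dv\\
&\le\int_{\hn}p\,\varphi\,|u|^{p-1}|\nabla_{\hn}u|\dv .
\end{aligned}
\end{equation}
The arithmetic-geometric mean inequality with weights
$\frac1p,\frac{p-2}p,\frac1p$ gives
\[
p\,\varphi\,|u|^{p-1}|\nabla_{\hn}u|
\le|\nabla_{\hn}u|^p+(p-2)\,A\varphi\,|u|^p+A^{2-p}\varphi^2|u|^p .
\]
Insert this in \eqref{parts} and use
$2A\varphi-A^{2-p}\varphi^2=A^p-A^{2-p}(A^{p-1}-\varphi)^2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Choose
\[
\varphi:=A^{p-1}-h,\qquad h:=\frac{(p-1)\,a^{p-2}}{2\,r^{p-1}} .
\]
Since $A\ge a/r$ and $a\ge p-1$, we have $A^{p-1}\ge2h$, so $\varphi>0$. The
growth conditions at $r=0$ are clear. Lemma \ref{square} therefore applies, and
its weight is
\[
\big[A^p+(A^{p-1})'\big]+\big[-h'-A^{2-p}h^2\big].
\]
From $A^2=a^2+a^2/\sinh^2r$ and $A'=-a/\sinh^2r$, together with
$A\ge a\ge p-1$, we get
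\begin{equation}\label{first}
A^p+(A^{p-1})'=A^{p-2}\left(a^2+\frac{a\,(a-p+1)}{\sinh^2r}\right)
\ge a^p=\Lambda_p .
\end{equation}
From $A^{2-p}\le(r/a)^{p-2}$ we get
\begin{equation}\label{second}
-h'-A^{2-p}h^2\ge\frac{(p-1)^2a^{p-2}}{2\,r^p}-\frac{(p-1)^2a^{p-2}}{4\,r^p}
=\frac{(p-1)^2a^{p-2}}{4\,r^p}.
\end{equation}
Adding \eqref{first} and \eqref{second} proves \eqref{new}. Finally,
\eqref{old} follows because $\frac14\ge\frac{p-1}{p^2}$. \qed

\medskip

The same argument gives two extensions, under the same assumptions on $p$ and
$N$.

\begin{rem}
Since $A\ge a/\sinh r$, the term discarded in \eqref{first} allows one to add
\[
a^{p-1}(a-p+1)\int_{\hn}\frac{|u|^p}{\sinh^pr}\dv
\]
to the right-hand side of \eqref{new}. For $p=2$ the coefficient is
$(N-1)(N-3)/4$, and we recover the full inequality of \cite{BGG}.
\end{rem}

\begin{rem}
Inequality \eqref{new} holds on every complete, simply connected
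$N$-dimensional manifold with sectional curvature at most $-1$. There the
Laplacian comparison theorem gives $\Delta r\ge pA$. As $\varphi>0$, the
equality in \eqref{parts} becomes ``$\le$'', and the rest of the proof is
unchanged.
\end{rem}

\end{document}
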